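\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\dist}{dist}

\title{Lattice points in bodies of revolution: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chamizo and Pastor obtained the exponent $11/8$ for the lattice point discrepancy of a smooth convex body of revolution, provided that the third derivative of its generatrix has only zeros of finite order. We give a shorter proof, which needs no condition on that derivative and therefore applies to all smooth convex bodies of revolution around a coordinate axis. A single estimate covers all directions on the Fourier transform side. It comes from counting integer points near certain curves whose convexity is forced by the homogeneity of the support function.
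\end{abstract}

\section{Introduction}

By a \emph{smooth convex body} we mean a compact convex set $\mathbb{E}\subset\mathbb{R}^3$ with non-empty interior, bounded by a $C^\infty$ surface of positive Gaussian curvature. Writing $|\mathbb{E}|$ for its volume, the discrepancy of the copy dilated by $R>1$ and translated by $\vec v\in\mathbb{R}^3$ is
\[
  \mathcal{E}(R,\vec v)=\#\big(\mathbb{Z}^3\cap(R\mathbb{E}+\vec v)\big)-R^3|\mathbb{E}|.
\]
The lattice point problem for $\mathbb{E}$ asks for the value of
\[
  \alpha_{\mathbb{E}}=\inf\big\{\alpha\,:\,\mathcal{E}(R,\vec 0)=O(R^\alpha)\big\}.
\]
For arbitrary smooth convex bodies Guo \cite{guo} proved $\alpha_{\mathbb{E}}\le 231/158$. For the unit ball Heath-Brown \cite{heathbrown} obtained $\alpha_{\mathbb{E}}\le 21/16$, a bound improved in a recent preprint of Bellotti and Kerr \cite{bellottikerr}.

Between these two cases lie the smooth convex bodies invariant under rotations around the $z$-axis, which we call \emph{bodies of revolution}. They can be written as
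\begin{equation}\label{bor}
  \mathbb{E}=\big\{(x,y,z)\,:\,0\le r\le r_\infty,\ f_2(r)\le z\le f_1(r)\big\},
  \qquad r=\sqrt{x^2+y^2}.
\end{equation}
Chamizo \cite{chamizo} showed that $\alpha_{\mathbb{E}}\le 11/8$ when the functions $f_i'''(r)/r$ have no zeros in $[0,r_\infty)$. Chamizo and Pastor later relaxed this condition. Theorem~1 of \cite{chamizopastor}, together with the comment that follows it, gives:

\begin{theorem*}
If $\mathbb{E}$ is a body of revolution and all the zeros of $f_1'''$ and $f_2'''$ in $[0,r_\infty)$ have finite order, then $\alpha_{\mathbb{E}}\le 11/8$. This applies in particular when $f_1$ and $f_2$ are real analytic in $[0,r_\infty)$.
\end{theorem*}

Their proof decomposes an exponential sum dyadically around each zero of $f_i'''$. The pieces fall into three ranges, depending on the order of the zero, which are handled with the second derivative test and two different spacing estimates, one of them arithmetic. We show that this analysis can be avoided, and the hypothesis disappears with it.

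\begin{theorem}\label{thm:main}
For every body of revolution $\mathbb{E}$ and every $\epsilon>0$ we have
\[
  \mathcal{E}(R,\vec v)=O\big(R^{11/8+\epsilon}\big)
\]
uniformly in $\vec v\in\mathbb{R}^3$. In particular $\alpha_{\mathbb{E}}\le 11/8$.
\end{theorem}

Thus $f_i'''$ may have infinitely many zeros, and $\partial\mathbb{E}$ may contain a piece of a paraboloid. As in \cite{chamizopastor}, one may also take $r=\sqrt{Q(x+\alpha,y+\beta)}$ in \eqref{bor}, for any positive definite rational quadratic form $Q$ and any real $\alpha$ and $\beta$ (see the end of \S\ref{s:sum}).

The proof begins like those in \cite{chamizo} and \cite{chamizopastor}. Poisson summation and a Weyl step lead to sums $\sum_n e(\psi_{m,\ell}(n))$ indexed by two integers $m$ and $\ell$. The conditions on $f_i'''$ are used in those papers to bound $|\psi_{m,\ell}''|$ from below. We use only an upper bound, which says that the phase is essentially linear on short intervals. It then remains to show that $\psi_{m,\ell}'(x)$ is seldom close to an integer. The new step is to compare these derivatives for a fixed value of $u=x/m^2$. By homogeneity, $\psi_{m,\ell}'(um^2)$ is a constant times $\Psi(\ell/m)/m$ for a function $\Psi$ of one variable, so its level curves are
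\[
  \ell=m\,\Psi^{-1}(\lambda m).
\]
Since $\ell/m$ is small, these curves are close to parabolas, whatever the generatrix may be. The integer points near them can then be counted with van der Corput's estimate.

Several ingredients come from earlier work. The combination of the first derivative test with a spacing estimate is taken from \S6 of \cite{chamizopastor}, where it is used close to the zeros of $f_i'''$. Cutting a sum into short pieces to reach a spacing problem is in the spirit of Bombieri and Iwaniec \cite{bombieriiwaniec}. The homogeneity of the support function was used by M\"uller \cite{muller} to obtain non-vanishing conditions of a different kind. No result of these papers is assumed below. Apart from elementary facts, we quote only the asymptotics of the Fourier transform of a convex body and the two classical inequalities stated in \S\ref{s:vdC}.

We write $e(t)=e^{2\pi it}$. The notation $A\ll B$, or $B\gg A$, means $A=O(B)$, and $A\asymp B$ means that $A/B$ lies between two positive constants. Implied constants may depend on $\mathbb{E}$, on $\epsilon$ and on the constants implied in the hypotheses of each statement. We always assume that $R$ is large and $\epsilon$ is small.

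\section{The exponential sum}\label{s:sum}

A vertical translation of $\mathbb{E}$ only changes $\vec v$, so we suppose that $\mathbb{E}$ contains a ball of radius $1/c$ centered at the origin. For $\vec\xi\ne\vec 0$ let $g(\vec\xi)=\max_{\vec x\in\mathbb{E}}\vec x\cdot\vec\xi$ be the support function, and let $\kappa(\vec\xi)$ be the Gaussian curvature of $\partial\mathbb{E}$ at the point where the maximum is attained. The formula of Hlawka \cite{hlawka} and Herz \cite{herz} (see also Corollary~7.7.15 of \cite{hormander}) states that, for $\|\vec\xi\|\ge1$,
\begin{equation}\label{eq:fourier}
  \int_{\mathbb{E}}e(-\vec x\cdot\vec\xi)\,d\vec x
  =-\frac{1}{2\pi\|\vec\xi\|^2}
  \left(\frac{e\big(-g(\vec\xi)\big)}{\kappa(\vec\xi)^{1/2}}
       +\frac{e\big(g(-\vec\xi)\big)}{\kappa(-\vec\xi)^{1/2}}\right)
  +O\big(\|\vec\xi\|^{-3}\big).
\end{equation}
Fix a smooth radial function $\eta\ge0$ of integral $1$ supported in the unit ball, and put
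\[
  \delta=R^{-5/8+\epsilon},\qquad
  W(\vec\xi)=\frac{\widehat\eta(\delta\vec\xi)}{\|\vec\xi\|^2\kappa(\vec\xi)^{1/2}}.
\]
The following reduction is standard (\emph{cf.} Proposition~2.1 of \cite{chamizo}).

\begin{proposition}\label{prop:poisson}
For one of the two values $R'=R\pm c\delta$ we have
\[
  \mathcal{E}(R,\vec v)\ll
  R\,\bigg|\sum_{\vec n\in\mathbb{Z}^3\setminus\{\vec 0\}}
     W(\vec n)\,e\big(R'g(\vec n)+\vec v\cdot\vec n\big)\bigg|
  +R^{11/8+\epsilon}.
\]
\end{proposition}

\begin{proof}
Convolve the characteristic function of $t\mathbb{E}+\vec v$ with $\delta^{-3}\eta(\vec x/\delta)$, and let $\mathcal{N}_\delta(t)$ be the sum of the result over $\mathbb{Z}^3$. By convexity the $\delta$-neighborhood of $t\mathbb{E}$ lies in $(t+c\delta)\mathbb{E}$, hence
\[
  \mathcal{N}_\delta(R-c\delta)\le R^3|\mathbb{E}|+\mathcal{E}(R,\vec v)\le\mathcal{N}_\delta(R+c\delta).
\]
For $t=R\pm c\delta$, Poisson summation and \eqref{eq:fourier} give
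\[
  \mathcal{N}_\delta(t)=t^3|\mathbb{E}|
  -\frac t\pi\,\Re\sum_{\vec n\ne\vec 0}W(\vec n)\,e\big(tg(\vec n)+\vec v\cdot\vec n\big)+O(\log R),
\]
and $t^3=R^3+O(R^{11/8+\epsilon})$.
\end{proof}

Write $\vec n=(n_1,n_2,m)$. The terms with $m=0$ contribute $O(\log R)$ to the sum in Proposition~\ref{prop:poisson}. Reflecting $\mathbb{E}$ and $\vec v$ in the plane $z=0$ changes the sign of $m$, so it is enough to treat $m>0$. By rotational symmetry this part of the sum equals
\begin{equation}\label{eq:grouped}
  \sum_{n\ge0}\sum_{m\ge1}W(\sqrt n,0,m)\,r_2^*(n)\,e(v_3m)\,e\big(R'h(n,m)\big),
\end{equation}
where
\[
  h(x,y)=g(\sqrt x,0,y),\qquad
  r_2^*(n)=\sum_{n_1^2+n_2^2=n}e(v_1n_1+v_2n_2)\ll(1+n)^\epsilon.
\]
We divide \eqref{eq:grouped} into the blocks
\[
  M\le m<2M,\qquad n\in I=[N-M^2,\,2N-M^2),
\]
where $M$ and $N$ run over the powers of two with $1\le M^2\le N$. In each block $\|\vec n\|^2=n+m^2\asymp N$. Those with $N>(R')^{5/4}$ contribute $O(1)$ altogether, by the rapid decay of $\widehat\eta$, and $O(\log^2R)$ blocks remain.

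In a block, $\sqrt n$ and $m$ range over intervals of length $O(N^{1/2})$, and the partial derivatives of $W$ of order $j$ are $O(N^{-1-j/2})$. Summation by parts in both variables therefore replaces $W$ by a factor $O(N^{-1})$, at the cost of restricting $n$ and $m$ to subintervals. These restrictions can be absorbed into the coefficients, so Theorem~\ref{thm:main} is a consequence of the next bound, applied with $R'$ in place of $R$.

\begin{theorem}\label{thm:S}
Let $M$ and $N$ be positive integers with $M^2\le N\le R^{5/4}$, and let $a_n$, $b_m$ be complex numbers of modulus at most $1$. Then
\[
  S=\sum_{n\in I}\ \sum_{M\le m<2M}a_nb_m\,e\big(Rh(n,m)\big)\ll NR^{3/8}\log R.
\]
\end{theorem}

The same bound covers rational elliptic sections. Write $Q(\vec x)=\|A\vec x\|^2$ with $A$ a symmetric $2\times2$ matrix. After rescaling $Q$ and the $f_i$, we may assume that the rational form $Q^*(\vec x)=\|A^{-1}\vec x\|^2$ has integer coefficients. The problem is now to count the points of $A\mathbb{Z}^2\times\mathbb{Z}$ in a dilated and translated body of revolution. Poisson summation over this lattice leads again to \eqref{eq:grouped}, up to a constant factor, with $n=Q^*(n_1,n_2)$. The number of representations of $n$ by $Q^*$ is still $O((1+n)^\epsilon)$, and nothing else changes.

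\section{Weyl step}

The trivial bound $|S|\le NM$ proves Theorem~\ref{thm:S} for $M\le R^{3/8}$. For the rest of the paper we assume $R^{3/8}<M\le R^{5/8}$ and set
\begin{equation}\label{eq:param}
  U=N/M^2,\qquad L=\lfloor M^2R^{-3/4}\rfloor,\qquad H=LU^{3/2}.
\end{equation}
Here $L$ is the length of the Weyl shift, and $H$ will be the length of the intervals on which the phase is essentially linear. Since $1\le U\le R^{5/4}$, we have
\[
  1\le L\le MR^{-1/8},\qquad 1\le H\le NU^{1/2}R^{-3/4}\le N.
\]
From now on a \emph{pair} is a pair of integers $(m,\ell)$ with $M\le m<2M$ and $1\le\ell\le L$. To each pair we attach the phase
\[
  \psi_{m,\ell}(x)=R\big(h(x,m)-h(x,m+\ell)\big).
\]

\begin{proposition}\label{prop:weyl}
We have $|S|^2\ll R^{3/4}\big(N^2+NM^{-1}T\big)$, where
\[
  T=\sum_{(m,\ell)}\bigg|\sum_{n\in I}e\big(\psi_{m,\ell}(n)\big)\bigg|.
\]
\end{proposition}

\begin{proof}
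Put $z_{n,m}=b_me(Rh(n,m))$ for $M\le m<2M$ and $z_{n,m}=0$ for other $m$. Then $L\sum_mz_{n,m}=\sum_p\sum_{j=1}^Lz_{n,p+j}$, and at most $2M$ values of $p$ contribute. By Cauchy's inequality,
\[
  L^2\Big|\sum_mz_{n,m}\Big|^2\le 2M\sum_{|\ell|<L}(L-|\ell|)\sum_mz_{n,m}\overline{z_{n,m+\ell}}.
\]
Summing over $n\in I$ and separating $\ell=0$, the right hand side becomes $O\big(ML(NM+T)\big)$. A second application of Cauchy's inequality gives
\[
  |S|^2\le N\sum_{n\in I}\Big|\sum_mz_{n,m}\Big|^2\ll\frac{NM}{L}(NM+T),
\]
and $M^2/L\asymp R^{3/4}$.
\end{proof}

Theorem~\ref{thm:S} is thus reduced to the inequality
\begin{equation}\label{eq:goal}
  T\ll NM\log^2R.
\end{equation}

\section{The function $h$}

The next lemma contains all the geometry we need. Similar computations appear in \S4 of \cite{chamizo} and \S4 of \cite{chamizopastor}.

\begin{lemma}\label{lem:F}
For $x\ge0$ and $y>0$ we have $\frac{\partial h}{\partial y}(x,y)=F(x/y^2)$, where $F\in C^2[0,\infty)$ satisfies
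\[
  -F'(u)\asymp(1+u)^{-3/2},\qquad F''(u)\ll(1+u)^{-5/2}.
\]
\end{lemma}

\begin{proof}
Let $\vec p(\theta)$ be the point of $\partial\mathbb{E}$ with outer normal $(\sin\theta,0,\cos\theta)$. Then
\[
  \vec p\,'(\theta)=\rho(\theta)(\cos\theta,0,-\sin\theta),
\]
where $\rho$, the radius of curvature of the meridian, is smooth, positive and even. Put $u=x/y^2=\tan^2\theta$ with $0\le\theta<\pi/2$. We have $h(x,y)=(\sqrt x,0,y)\cdot\vec p(\theta)$ and $(\sqrt x,0,y)\cdot\vec p\,'(\theta)=0$, so $\partial h/\partial y$ is the third coordinate of $\vec p(\theta)$. Call it $F(u)$. As $du/d\theta=2\sin\theta/\cos^3\theta$, for $u>0$ we get
\[
  F'(u)=-\tfrac12\rho(\theta)\cos^3\theta,\qquad
  F''(u)=\tfrac14\big(3\rho(\theta)-\rho'(\theta)\cot\theta\big)\cos^5\theta.
\]
Finally, $\cos\theta=(1+u)^{-1/2}$, and $\rho'(\theta)\cot\theta$ extends continuously to $[0,\pi/2]$ because $\rho'(0)=0$.
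\end{proof}

In particular,
\begin{equation}\label{eq:psi}
  \psi_{m,\ell}(x)=-R\int_m^{m+\ell}F(x/y^2)\,dy.
\end{equation}

\begin{proposition}\label{prop:second}
For every pair $(m,\ell)$ and every $x\in I$ we have $\psi_{m,\ell}''(x)\ll H^{-2}$.
\end{proposition}

\begin{proof}
In \eqref{eq:psi} we have $y\asymp M$ and $1+x/y^2\asymp U$, so $\psi_{m,\ell}''(x)\ll RLM^{-4}U^{-5/2}$ by Lemma~\ref{lem:F}. Hence, by \eqref{eq:param},
\[
  H^2\psi_{m,\ell}''(x)\ll RL^3M^{-4}U^{1/2}\le R^{-5/4}M^2U^{1/2}\le R^{-5/4}N\le1.\qedhere
\]
\end{proof}

When $x\in I$ and $M\le m<2M$, the quotient $x/m^2$ belongs to the interval
\[
  J=\{u\ge0\,:\,U/4\le 1+u\le 2U\}.
\]

\begin{proposition}\label{prop:first}
For each $u\in J$ there is a function $\Psi\in C^2[0,1]$ such that
\begin{equation}\label{eq:homog}
  \psi_{m,\ell}'(um^2)=RU^{-3/2}\,\frac{\Psi(\ell/m)}{m}
\end{equation}
for all pairs $(m,\ell)$ and, uniformly in $u$,
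\begin{equation}\label{eq:Psi}
  \Psi(0)=0,\qquad\Psi'\asymp1,\qquad\Psi''\ll1.
\end{equation}
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:psi} and substituting $y=ms$, we obtain \eqref{eq:homog} with
\[
  \Psi(t)=-U^{3/2}\int_1^{1+t}F'(u/s^2)\,\frac{ds}{s^2}.
\]
For $s=1+t\in[1,2]$,
\[
  \Psi'(t)=-\frac{U^{3/2}}{s^2}F'\Big(\frac u{s^2}\Big),\qquad
  \Psi''(t)=\frac{2U^{3/2}}{s^3}\Big(F'\Big(\frac u{s^2}\Big)+\frac u{s^2}F''\Big(\frac u{s^2}\Big)\Big).
\]
Since $1+u/s^2\asymp U$, Lemma~\ref{lem:F} gives \eqref{eq:Psi}.
\end{proof}

\section{The van der Corput estimate}\label{s:vdC}

Let $\varphi\in C^2[M,2M]$ be real and let $\mu>0$. The inequalities of Kuzmin--Landau and van der Corput (Theorems~2.1 and~2.2 of \cite{grahamkolesnik}) state that
\begin{equation}\label{eq:tests}
  \sum_{M\le m<2M}e\big(\varphi(m)\big)\ll
  \begin{cases}
    \mu^{-1}&\text{if $\varphi'$ is monotone, $\dist(\varphi',\mathbb{Z})\ge\mu$},\\[3pt]
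    M\mu^{1/2}+\mu^{-1/2}&\text{if $\varphi''\asymp\mu$}.
  \end{cases}
\end{equation}
We use them once, to count integer points near a curve by a classical method (see \cite{huxley} for more on this problem).

\begin{lemma}\label{lem:curve}
Fix $C\ge1$. Suppose that $M^{-2}\ll\lambda\ll R^{-3/4}$ and that $\gamma\in C^2[M,2M]$ satisfies $\gamma'\asymp\lambda M$ and $\gamma''\asymp\lambda$. Then
\[
  \#\big\{(m,\ell)\,:\,|\ell-\gamma(m)|\le CR^{-1/4}\big\}\ll MR^{-1/4}\log R.
\]
\end{lemma}

\begin{proof}
Let $K=\lfloor R^{1/4}/(2C)\rfloor$. We claim that
\begin{equation}\label{eq:Mk}
  \sum_{M\le m<2M}e\big(k\gamma(m)\big)\ll M/k\qquad\text{for }1\le k\le K.
\end{equation}
If $k\gamma'\le1/2$ on $[M,2M]$, the first bound in \eqref{eq:tests} gives $(k\lambda M)^{-1}\ll M/k$. Otherwise $k\lambda M\gg1$, and the second one gives
\[
  M(k\lambda)^{1/2}+(k\lambda)^{-1/2}\ll M(k\lambda)^{1/2}\ll MR^{-1/4}\le M/k.
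\]
This proves \eqref{eq:Mk}. In each pair to be counted, $m$ determines $\ell$ and satisfies $\dist(\gamma(m),\mathbb{Z})\le1/(2K)$, which implies $\big|\sum_{k=1}^Ke(k\gamma(m))\big|\ge2K/\pi$. Expanding the square and using \eqref{eq:Mk}, the number of these pairs is
\[
  \ll\frac1{K^2}\sum_{M\le m<2M}\bigg|\sum_{k=1}^Ke\big(k\gamma(m)\big)\bigg|^2
  \ll\frac1K\bigg(M+\sum_{k=1}^K\frac Mk\bigg)\ll MR^{-1/4}\log R.\qedhere
\]
\end{proof}

\section{Spacing of the derivatives of the phase}

The following averaged form of the first derivative test requires neither a lower bound for the second derivative nor any monotonicity.

\begin{lemma}\label{lem:average}
If $\psi\in C^2(I)$ is real and $\psi''\ll H^{-2}$, then
\[
  \sum_{n\in I}e\big(\psi(n)\big)\ll\int_I\frac{dx}{1+H\dist(\psi'(x),\mathbb{Z})}.
\]
\end{lemma}

\begin{proof}
As $1\le H\le N$, we can partition $I$ into intervals with lengths between $H$ and $2H$. Let $I'$ be one of them and let $x\in I'$. The function $t\mapsto\psi(t)-t\psi'(x)$ has derivative $O(1/H)$ on $I'$, hence total variation $O(1)$. Summation by parts reduces the sum over $I'$ to geometric sums of ratio $e(\psi'(x))$, and so
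\[
  \sum_{n\in I'}e\big(\psi(n)\big)\ll\frac{H}{1+H\dist(\psi'(x),\mathbb{Z})}.
\]
Now average over $x\in I'$ and add up the intervals.
\end{proof}

The main point of the argument is that, for fixed $u$, the numbers \eqref{eq:homog} cannot cluster.

\begin{proposition}\label{prop:spacing}
Let $u\in J$. Any interval of length $1/H$ contains $\psi_{m,\ell}'(um^2)$ for at most $O(MR^{-1/4}\log R)$ pairs $(m,\ell)$.
\end{proposition}

\begin{proof}
Take $\Psi$ as in Proposition~\ref{prop:first}. Its inverse $\Theta$ is defined on $[0,\Psi(1)]$, where $\Psi(1)\asymp1$, and also satisfies \eqref{eq:Psi}. Choose one of the pairs to be counted, say $(m_0,\ell_0)$, and put
\[
  \lambda=\Psi(\ell_0/m_0)/m_0\asymp\ell_0/M^2,
  \qquad\text{so that}\qquad M^{-2}\ll\lambda\ll R^{-3/4}.
\]
For $M\le y\le2M$ we have $\lambda y\ll R^{-1/8}$. Since $R$ is large, $\gamma(y)=y\,\Theta(\lambda y)$ is well defined on this interval, and
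\begin{align*}
  \gamma'(y)&=\Theta(\lambda y)+\lambda y\,\Theta'(\lambda y)\asymp\lambda M,\\
  \gamma''(y)&=\lambda\big(2\Theta'(\lambda y)+\lambda y\,\Theta''(\lambda y)\big)\asymp\lambda.
\end{align*}
By \eqref{eq:homog}, every pair to be counted satisfies
\[
  \Big|\frac{\Psi(\ell/m)}m-\lambda\Big|\le\frac{U^{3/2}}{RH}=\frac1{RL}.
\]
As $\Theta'\ll1$, it follows that
\[
  |\ell-\gamma(m)|=m\,\big|\Theta\big(\Psi(\ell/m)\big)-\Theta(\lambda m)\big|\ll\frac{M^2}{RL}\ll R^{-1/4},
\]
and Lemma~\ref{lem:curve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Proposition~\ref{prop:second} we may apply Lemma~\ref{lem:average} to each inner sum of $T$. After the substitution $x=um^2$ we get
\[
  T\ll M^2\int_J\ \sum_{(m,\ell)}\frac{du}{1+H\dist\big(\psi_{m,\ell}'(um^2),\mathbb{Z}\big)}.
\]
Fix $u\in J$. By Proposition~\ref{prop:first}, $\psi_{m,\ell}'(um^2)\ll RLM^{-2}\le R^{1/4}$. For each integer $0\le j\le H/2$, the real numbers $t\ll R^{1/4}$ with $j\le H\dist(t,\mathbb{Z})<j+1$ are covered by $O(R^{1/4})$ intervals of length $1/H$. By Proposition~\ref{prop:spacing} these intervals account for $O(M\log R)$ pairs. Since $J$ has length at most $2U$,
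\[
  T\ll M^2U\sum_{0\le j\le H/2}\frac{M\log R}{1+j}\ll NM\log^2R.
\]
This is \eqref{eq:goal}. Theorem~\ref{thm:S} follows, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
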